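\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Injectivity of surface of revolution transforms]{Surface of revolution Radon transforms: injectivity without analyticity, convexity or symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
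We study the Radon transform, $R$, over surfaces of revolution whose axes lie in $Q\times\rr\subset\rr^n$. Webber, Holman and Quinto proved that $R$ is injective for symmetric or straight generating curves, when $Q$ is the real-analytic boundary of a convex set and the function is supported inside. We prove a support theorem in which the curves need not be symmetric, and $Q$ need not be analytic, convex or complete. For functions with unrestricted support, we determine exactly when $R$ is injective in three cases: $Q$ is a piece of a nonsingular real algebraic hypersurface, $Q$ is a centrally symmetric hypersurface, or $n=3$. The first two give new cases, in every dimension, of the Agranovsky--Quinto conjecture on spherical means. In the third we extend the Agranovsky--Quinto theorem from compact support to exponential decay.
\end{abstract}
\maketitle

\noindent\textbf{Keywords} -- surfaces of revolution, spherical means, support theorems, sets of injectivity

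\section{Introduction}

In this paper, we ask when a function on $\rr^n$ is determined by its integrals over surfaces of revolution with vertical axes. The axes pass through a set $Q\subset\rr^{n-1}$. Each surface can slide along its axis, and has one shape parameter. Such transforms model Compton Scatter Tomography (CST) and Ultrasound Reflection Tomography (URT).

In \cite{WHQ}, Webber, Holman and Quinto introduce this transform, $R$, and characterize the Bolker condition \cite[Theorem 3.2]{WHQ}. Their criterion consists of conditions on the generating curves, and the requirement that no two points of the domain be mirror images in a tangent plane of $Q\times\rr$. Their injectivity results \cite[Theorems 4.1 and 4.3]{WHQ} assume much more. The set $Q$ must be real-analytic and must be the whole boundary of a convex set, the function must be supported inside, and the curves must be symmetric or straight. Related Abel equations are solved in \cite{dHI,W}. The more recent papers \cite{AFKNQ,WQ} treat the microlocal properties of transforms over quadrics, and spheres whose radius depends on the center.

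In \cite{FPR}, Finch, Patch and Rakesh obtain uniqueness for spherical means from domain of dependence arguments for the wave equation. Their method needs no analyticity, and is developed further in \cite{AK,SU}.

In \cite{AQ}, Agranovsky and Quinto find all sets of centers in the plane for which circular means fail to determine a function of compact support. They conjecture that, in any dimension, such a set lies in a harmonic cone, apart from an algebraic set of codimension at least two. The conjecture is known for cones \cite{AVZ}, for distributions of finite support \cite{AQ2}, and for a class of irreducible ruled surfaces in $\rr^3$ \cite{Ag}. Further necessary conditions are given in \cite{AK}. The survey \cite{KK} lists the conjecture as an open problem, along with the extension of the planar theorem to rapidly decaying functions.

We prove two main theorems. Theorem \ref{thm:support} contains both injectivity theorems of \cite{WHQ}. It shows that the mirror point condition is the only geometric hypothesis needed for uniqueness, on any piece of a Lipschitz hypersurface. It also covers the boundary of any open set whose closure avoids the support. The curves need not be symmetric. If they are analytic and satisfy the Bolker conditions, a short interval of shape parameters is enough.

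Theorem \ref{thm:global} places no condition on the position of the support. If $Q$ is an open piece, however small, of a nonsingular real algebraic hypersurface, then $R$ is injective unless $Q$ lies in a hyperplane. If $Q$ is a centrally symmetric hypersurface, then $R$ is injective unless $Q$ lies in a harmonic cone. When $n=3$ we classify all $Q$, for functions with exponential decay. To our knowledge, these three statements are new for spherical means as well. We do not prove the full Agranovsky--Quinto conjecture, and section \ref{conclusion} says what is left.

The paper proceeds as follows. Section \ref{defns} collects notation and known results. In section \ref{transforms}, we reduce $R$ to spherical means, one axis at a time. Sections \ref{support} and \ref{global} contain the two main theorems, and section \ref{examples} gives examples.

\section{Definitions}\label{defns}

Throughout, $n\geq3$ and $d=n-1$. We use the following conventions.
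\begin{enumerate}
\item Points of $\rr^n$ are written $\vx=(\vx',x_n)$, and $f_z=f(\cdot,z)$ is a horizontal slice of $f$. When we work only in $\rr^d$, we use plain letters for points.
\item The unknown functions, $f$ on $\rr^n$ and $g$ on $\rr^d$, are real. This loses nothing, as the transforms are real. We say $g$ has \emph{exponential decay} if $e^{\eps|x|}g\in L^1$ for some $\eps>0$.
\item The dot product on $\cc^d$ is bilinear. A polynomial $P$ of degree $m$ has homogeneous parts $P_0,\dots,P_m$, and homogenization $\tilde P(\zeta,\tau)=\tau^mP(\zeta/\tau)$.
\end{enumerate}

\begin{definition}
For $g\in L^1(\rr^d)$, let $Mg(t,y)$ be the integral of $g$ over the sphere with center $y$ and radius $t$. For $0<b\leq\infty$, put
\[Z_b(g)=\{y: Mg(t,y)=0\text{ for a.e. }t<b\},\qquad Z(g)=Z_\infty(g).\]
A set $Q$ is a \emph{set of injectivity} for $M$ if $Q\subset Z(g)$ and $g\in C_c^\infty(\rr^d)$ imply $g=0$. A \emph{harmonic cone} is a translate of the zero set of a nonconstant real homogeneous harmonic polynomial.
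\end{definition}

The set $Z_b(g)$ is closed. Indeed, it is the common zero set of the functions $g*\phi$, where $\phi$ is smooth, radial and compactly supported in $\{|x|<b\}$.

\begin{theorem}[\cite{AQ}]\label{thm:AQ}
A harmonic cone is not a set of injectivity. When $d=2$, a set fails to be a set of injectivity if and only if it lies in the union of a harmonic cone and a finite set.
\end{theorem}

\begin{definition}
Let $g\neq0$ have exponential decay, and define the polynomials $q_k=|x|^{2k}*g$, $k\geq 0$. A nonconstant real polynomial is \emph{nodal} for $g$ if it divides every $q_k$.
\end{definition}

The next lemma is standard. It goes back to Lin and Pinkus, and to Brelot and Choquet; see \cite{AQ} and \cite[section 6]{Ag}.

\begin{lemma}\label{lem:alg}
The $q_k$ are not all zero, and $Z(g)$ is their common real zero set. If $P$ is nodal of degree $m$, then $P_m$ divides a nonzero homogeneous harmonic polynomial, and $P$ divides every entire function which vanishes at the real zeros of $P$.
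\end{lemma}

\begin{proof}
The numbers $q_k(y)$ are the even moments of $Mg(\cdot,y)$, and determine it because of the decay. Also $Z(g)\neq\rr^d$, as $g\ne0$. Since $\Delta q_k=2k(2k+d-2)q_{k-1}$, the first nonzero $q_k$ is harmonic. So is its leading part, $H$, and $P_m$ divides $H$.

If $H=AB$ with $A$ nonconstant, then $\int_{S^{d-1}}AB^2=\int_{S^{d-1}}HB=0$. Hence every nonconstant real factor of $P$ changes sign. It follows that $P$ is square-free, and that each real irreducible factor is irreducible over $\cc$ and vanishes on a piece of a real hypersurface. Such a piece is a uniqueness set for holomorphic functions on the connected regular locus of the factor. This gives the last claim.
\end{proof}

We will also use two unique continuation theorems. The first is a case of Holmgren's theorem.

\begin{theorem}[{\cite[Theorem 8.6.8]{H}}]\label{thm:holmgren}
If a smooth solution of $u_{tt}=\Delta u$ on $\rr^{d+1}$ vanishes on $O\times(-T,T)$, with $O$ open, then $u(x,0)=0$ whenever $\dist(x,O)<T$.
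\end{theorem}

Recall that the \emph{Bolker condition} asks for the left projection of the canonical relation to be an injective immersion.

\begin{theorem}[{\cite[Theorem 1.3]{MST}}]\label{thm:MST}
Consider an analytic double fibration transform over curves in a planar domain, which satisfies the Bolker condition. Let $F$ be a compactly supported distribution whose transform vanishes for all curves near a curve $\gamma$. If $F$ vanishes on one side of $\gamma$ near $p\in\gamma$, then $F=0$ near $p$.
\end{theorem}

\section{Surface of revolution transforms}\label{transforms}

Let $Q\subset\rr^d$ be any nonempty set, and let $S=Q\times\rr$. For $f\in L^1_c(\rr^n)$ and $\vy'\in Q$, define the integrable function
\[F_{\vy'}(t,z)=Mf_z(t,\vy').\]
As in \cite{WHQ}, we describe the generating curves in two ways. First, the radius may be a function $r=\sqrt{h}(s,x)$ of the height, where $h>0$ on an open set $\Omega_h\subset\rr^2$ whose projection to the $s$ axis is $C$. The surface integral is then
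\begin{equation}\label{Rh}
Rf(s,\vy)=\int_{\{x:(s,x)\in\Omega_h\}}F_{\vy'}\big(r(s,x),y_n+x\big)\sqrt{1+r_x^2}\dd x .
\end{equation}
Second, the curve may have maximal radius $s$, and consist of branches on which the height is a function $\mu_j(s,t)$ of the radius $t$. For $0\leq a<s<b\leq\infty$, we then set
\begin{equation}\label{Rmu}
Rf(s,\vy)=\sum_{j=1}^J\int_a^sw_j(s,t)F_{\vy'}\big(t,y_n+\mu_j(s,t)\big)\dd t .
\end{equation}
Surface measure corresponds to $w_j=\sqrt{1+(\partial_t\mu_j)^2}$, but we allow any measurable $w_j\geq0$. By $Rf=0$ we mean that, for every $\vy'$ in a dense subset of $Q$, $Rf$ vanishes for a.e.\ $(s,y_n)$.

We work under one of the following hypotheses.

\medskip\noindent\textbf{(A)} $R$ is given by \eqref{Rmu}. The $\mu_j$ are measurable, and
\[\sum_jw_j(s,t)=c(s)K(s,t)(s-t)^{\alpha-1},\qquad 0<\alpha\leq1,\quad c(s)>0.\]
Here $K$ is positive and continuous for $a<t\leq s<b$, is $C^1$ in $s$ for $s>t$, and $K(s,s)=1$. For each $b'<b$ there are $C_0,\eps>0$ such that, when $s\leq b'$,
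\begin{equation}\label{Kbound}
|\mu_j|+K\leq C_0,\qquad|\partial_sK|\leq C_0s^{-\eps}(s-t)^{\eps-1}.
\end{equation}
If $a>0$, then $f$ vanishes at distance less than $a$ from $S$. If $a=0$, then $f$ is smooth near $S$.

\medskip\noindent\textbf{(B)} $R$ is given by \eqref{Rh}, with $h$ real-analytic, and $\supp f$ is disjoint from $S$. The map $(s,x)\mapsto(s,h)$ is proper from $\Omega_h$ to $C\times(0,\infty)$, and $\sqrt h$ takes every value in $(0,b)$. Finally, $h$ satisfies the conditions of \cite[Theorem 3.2]{WHQ}: $h_s\neq0$, and for each $s$ the function $x\mapsto h_x/h_s$ is injective with nonzero derivative.

\begin{theorem}\label{thm:reduction}
Assume (A) or (B). If $Rf=0$, then $Q\subset Z_b(f_z)$ for a.e.\ $z$.
\end{theorem}

\begin{proof}
It is enough to show that $F=F_{\vy'}$ vanishes on $(0,b)\times\rr$ whenever the data vanish at $\vy'$. We then apply this to a countable dense subset of $Q$, and use that $Z_b(f_z)$ is closed.

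Assume (A), and let $F_k(t)=\int z^kF(t,z)\dd z$. We show by induction that $F_k=0$ on $(a,b)$ for all $k$, which implies the claim. Suppose the moments of order below $k$ vanish. Multiply \eqref{Rmu} by $y_n^k$ and integrate in $y_n$. As $\int(z-\mu_j)^kF(t,z)\dd z=F_k(t)$, the $\mu_j$ drop out, and
\begin{equation}\label{abel}
\int_a^sK(s,t)(s-t)^{\alpha-1}F_k(t)\dd t=0\quad\text{for a.e. }s.
\end{equation}
If $a=0$, then $F_k$ is smooth up to $t=0$. It must vanish there to infinite order, since otherwise it has a fixed sign near $0$, contrary to \eqref{abel}. So, for any $a\geq0$, the integrals $I_N=\int_a^{b'}t^{-N}|F_k|\dd t$ are finite.

If $\alpha<1$, we integrate \eqref{abel} against $(r-s)^{-\alpha}$ over $a<s<r$. This gives $\int_a^rL(r,t)F_k(t)\dd t=0$, where
\[L(r,t)=\int_0^1K\big(t+u(r-t),t\big)u^{\alpha-1}(1-u)^{-\alpha}\dd u .\]
If $\alpha=1$, we take $L=K$. In both cases $L(r,r)$ is a positive constant. Since $t+u(r-t)\geq ur$, \eqref{Kbound} gives $|\partial_rL|\leq C_1r^{-\eps}(r-t)^{\eps-1}$. Differentiating in $r$, we obtain
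\[|F_k(r)|\leq C_2r^{-\eps}\int_a^r(r-t)^{\eps-1}|F_k(t)|\dd t\quad\text{for a.e. }r<b'.\]
Hence $I_N\leq C_2\mathrm{B}(\eps,N)I_N$, where $\mathrm B$ is the beta function. As $\mathrm B(\eps,N)\to0$ when $N\to\infty$, we have $F_k=0$ on $(a,b')$, for every $b'<b$.

Now assume (B). Then $F$ has compact support in the half plane $t>0$, and \eqref{Rh} integrates it over the curves $\gamma_{s,y_n}=\{t^2=h(s,z-y_n)\}$. These form an analytic double fibration, since $t\neq0$ and $h_s\neq0$. The left projection is
\[(s,y_n,x,\sigma)\mapsto(s,y_n,-\sigma h_s,\sigma h_x),\]
which is an injective immersion by the conditions on $h_x/h_s$.

Suppose $\supp F$ meets $\{t<b\}$. Then, for some $s$, the set of $y_n$ for which $\gamma_{s,y_n}$ meets $\supp F$ is nonempty. It is compact by properness. Let $y^*$ be its maximum, and let $p\in\gamma_{s,y^*}\cap\supp F$. The curves $\gamma_{s,y_n}$ with $y_n>y^*$ cover one side of $\gamma_{s,y^*}$ near $p$. This is clear if $h_x\neq0$ at $p$. If $h_x=0$, then $h_{xx}\neq0$, and they cover the side toward which the curve bends. Theorem \ref{thm:MST} now gives $p\notin\supp F$, a contradiction.
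\end{proof}

\begin{remark}\label{rem:decay}
Under (A) with $a=0$, the same proof applies to Schwartz functions $f$ with exponential decay. The $F_k$ are still smooth, and still determine $F$.
\end{remark}

\section{A support theorem}\label{support}

We now give our first main theorem. Its proof combines Theorem \ref{thm:reduction} with the wave equation method of \cite{FPR,AK,SU}.

\begin{theorem}\label{thm:support}
Let $f\in L^1_c(\rr^n)$, and assume (A) or (B). Suppose one of the following holds.
\begin{enumerate}
\item\label{mirror} $Q$ is a Lipschitz hypersurface, and $\supp f$ is disjoint from its own mirror image in each tangent plane of $S$, wherever that plane exists.
\item\label{boundary} $Q$ is the boundary of an open set $U\subset\rr^d$, and $\supp f$ is disjoint from $\overline U\times\rr$.
\end{enumerate}
Then $Rf=0$ implies $f=0$ on $\{\vx:\dist(\vx,S)<b\}$.
\end{theorem}

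\begin{remark}
If $\Sigma$ is open and convex and $\supp f\subset\Sigma\times\rr$, then every nonempty relatively open subset of $\partial\Sigma$ satisfies \eqref{mirror}. So \cite[Theorems 4.1 and 4.3]{WHQ} are special cases; their curves are checked in section \ref{examples}. Under (A) the distance $b$ is optimal, since the surfaces reach no farther.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:support}]
Let $g=f_z$ be a nonzero slice with $Q\subset Z_b(g)$ and $\supp g\times\{z\}\subset\supp f$. Put $D(x)=\dist(x,\supp g)$. By Theorem \ref{thm:reduction}, it suffices to show $D\geq b$ on $Q$.

Let $\phi_\eps$ be a radial mollifier supported in $\{|x|\leq\eps\}$, and let $u$ solve the wave equation with data $(g*\phi_\eps,0)$. Then $u(\cdot,t)$ is the convolution of $g$ with a smooth radial function supported in $\{|x|\leq|t|+\eps\}$. Therefore $u(x,t)=0$ if $|t|<D(x)-\eps$, and also if $x\in Q$ and $|t|<b-\eps$.

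The usual energy inequalities hold in an open set $U$ wherever $u$ vanishes on $\partial U$, whatever the regularity of $\partial U$. The reason is that the flux $1_Uu_t\nabla u$ is Lipschitz, with divergence $1_U\operatorname{div}(u_t\nabla u)$ almost everywhere.

In case \eqref{boundary}, $u$ has zero data in $U$ for small $\eps$. So it vanishes in $U$ for $|t|<b-\eps$. We apply Theorem \ref{thm:holmgren} and let $\eps\to0$.

In case \eqref{mirror}, suppose $D<b$ somewhere on $Q$. By Rademacher's theorem, there is $x\in Q$ with $D(x)<b$ at which both $Q$ and $D|_Q$ are differentiable. For each nearest point $y\in\supp g$, the gradient of $D|_Q$ determines the tangential part of $x-y$. Two nearest points would thus be mirror images. So there is only one, $y$, and it is not in the tangent plane. It follows that $D$ is differentiable at $x$, and that its gradient is a unit vector transversal to $Q$.

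Let $U$ be the side of $Q$, near $x$, into which this gradient points. There is $\theta\in(0,1)$ such that, for all small $\delta>0$,
\[D(x')\geq D(x)-\theta|x'-x|\quad\text{for }x'\in U,\ |x'-x|<\delta .\]
Fix such a $\delta<\min\{D(x),b-D(x)\}$. Then $u=0$ on this part of $U$ up to time $D(x)-\theta\delta-\eps$. Put $\delta'=(1-\theta)\delta/3$. By the local energy inequality, $u(x',t)=0$ when $x'\in U$, $|x'-x|<\delta'$ and $|t|<D(x)+2\delta'-\eps$. Theorem \ref{thm:holmgren}, with $\eps\to0$, shows that $g=0$ near $y$. This is a contradiction.
\end{proof}

\section{Injectivity without support restrictions}\label{global}

In this section, $f$ may be supported on both sides of $S$. Mirror points then occur, and the Bolker condition fails. Our second main theorem is the following.

\begin{theorem}\label{thm:global}
Let $R$ be as in (A), with $a=0$ and $b=\infty$, acting on $C_c^\infty(\rr^n)$. Then $R$ is injective if and only if $Q$ is a set of injectivity for $M$. Moreover:
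\begin{enumerate}
\item\label{g1} Let $P$ be a real polynomial whose gradient does not vanish at any real zero of $P$. Let $Q$ be a nonempty relatively open subset of its real zero set. Then $R$ is injective if and only if $Q$ lies in no hyperplane.
\item\label{g2} Let $Q$ be a $C^1$ hypersurface, not necessarily connected or closed, which is symmetric about a point. Then $R$ is injective if and only if $Q$ lies in no harmonic cone.
\item\label{g3} Let $n=3$ and let $Q$ be arbitrary. Then $R$ is injective if and only if $Q$ does not lie in the union of a harmonic cone and a finite set.
\end{enumerate}
Statements \eqref{g2} and \eqref{g3} also hold when $R$ acts on Schwartz functions with exponential decay.
\end{theorem}

We prove three theorems on nodal polynomials, and deduce Theorem \ref{thm:global} from them in section \ref{finish}.

\subsection{Nonsingular hypersurfaces}

Let $g\in L^1_c(\rr^d)$ be nonzero. Put $\Kc=\supp g$ and $\rho(x)=\max_{y\in\Kc}|x-y|$. A point where this maximum is attained is a \emph{farthest point} for $x$. Let $c$ be the minimizer of $\rho$, that is, the center of the smallest ball containing $\Kc$. It lies in the convex hull of its farthest points.

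\begin{theorem}\label{thm:singular}
Let $P$ be nodal for $g$, of degree $m$. Then $P(c)=0$. If $m\geq2$, then also $\nabla P(c)=0$.
\end{theorem}

The key step is to locate the complex zeros of $P$ on the line from a point to a farthest point. The argument is an elementary form of Gaussian (FBI) localization, followed by Hurwitz's theorem, as in the theory of hyperbolic polynomials.

\begin{lemma}\label{lem:roots}
Let $P$ be nodal for $g$, let $x\in\rr^d$, and let $y$ be a farthest point for $x$. Then the polynomial
\[\pi_{x,y}(\sigma)=\tilde P(x+\sigma y,1+\sigma)=(1+\sigma)^mP\Big(x+\frac{\sigma}{1+\sigma}(y-x)\Big)\]
either vanishes identically or has no zeros with $\re\sigma<0$.
\end{lemma}

\begin{proof}
We begin with an estimate. Let $\Phi(w,\sigma)=\int e^{\sigma Y\cdot Y-2w\cdot Y}\dd\mu(Y)$, where $\mu$ is a compactly supported complex measure on $\cc^d$. Then
\[\Phi(w,\sigma)=\pi^{-d/2}\int_{\rr^d}e^{-|z|^2}\Phi(w+\sqrt\sigma z,0)\dd z .\]
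Consequently, if $|\Phi(w,0)|\leq e^{\beta|w|^2}$ on $\cc^d$, then
\begin{equation}\label{heat}
|\Phi(w,\sigma)|\leq2^{d/2}e^{2\beta|w|^2}\quad\text{for }|\sigma|\leq1/(4\beta).
\end{equation}

Translate so that $y=0$. Then $|z|^2-2x\cdot z\leq0$ on $\Kc$. For $\kappa\geq1$, $w\in\cc^d$ and $\sigma\in\cc$, let
\[I_\kappa(w,\sigma)=\int e^{\kappa[(1+\sigma)|z|^2-2(x+w)\cdot z]}g(z)\dd z .\]
If $\tau=1+\sigma\neq0$ and $\zeta=x+w$, then $I_\kappa=e^{-\kappa\zeta\cdot\zeta/\tau}\sum_k(\kappa\tau)^kq_k(\zeta/\tau)/k!$. The points with $\tau\neq0$ are dense in the zero set of $\tilde P$. Hence
\begin{equation}\label{vanish}
\tilde P(x+w,1+\sigma)=0\implies I_\kappa(w,\sigma)=0 .
\end{equation}

Fix $\sigma_0$ with $\re\sigma_0=-\lambda<0$, and set $\beta=2/\lambda$. Completing the square gives $|I_\kappa(w,\sigma_0)|\leq\|g\|_1e^{\kappa|w|^2/\lambda}$. So the positive number
\[M_\kappa=\max_{w\in\cc^d}|I_\kappa(w,\sigma_0)|e^{-\beta\kappa|w|^2}\]
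is attained at some $w_\kappa$, and $M_\kappa\leq\|g\|_1e^{-\kappa|w_\kappa|^2/\lambda}$.

We claim that $w_\kappa\to0$ along some sequence $\kappa\to\infty$. If not, there is $\eps>0$ with $M_\kappa\leq e^{-\eps\kappa}$ for all large $\kappa$. For each multi-index $\gamma$, consider
\[J_{\gamma,\kappa}(\sigma)=\int z^\gamma e^{\kappa[(1+\sigma)|z|^2-2x\cdot z]}g(z)\dd z .\]
This is bounded on $\re\sigma\leq0$, uniformly in $\kappa$. Apply \eqref{heat} to $M_\kappa^{-1}I_\kappa(w/\sqrt\kappa,\sigma_0+\sigma)$, and use Cauchy's estimates in $w$. We find $|J_{\gamma,\kappa}|\leq C_\gamma e^{-\eps\kappa}$ on the disc $|\sigma-\sigma_0|\leq\lambda/8$. By the two constants theorem, there is $\eps'>0$, independent of $\gamma$, such that
\[J_{\gamma,\kappa}(-1)=\int z^\gamma e^{-2\kappa x\cdot z}g(z)\dd z=O(e^{-\eps'\kappa}).\]
A compactly supported measure on $\rr$ whose Laplace transform decays at this rate is supported in $[\eps',\infty)$. Thus all moments of $g$ over the half space $\{2x\cdot z<\eps'\}$ vanish, and $g=0$ there. This contradicts $0\in\Kc$, and proves the claim.

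Now put $y_\kappa=-\beta\overline{w_\kappa}$ and
\[\Phi(w,\sigma)=e^{2\sqrt\kappa\,w\cdot y_\kappa+\kappa\sigma\,y_\kappa\cdot y_\kappa}\,
\frac{I_\kappa(w_\kappa+\sigma y_\kappa+w/\sqrt\kappa,\ \sigma_0+\sigma)}{I_\kappa(w_\kappa,\sigma_0)} .\]
This has the form considered at the start, with $Y=\sqrt\kappa(z-y_\kappa)$. We have $\Phi(0,0)=1$, and the maximality of $w_\kappa$ says exactly that $|\Phi(w,0)|\leq e^{\beta|w|^2}$. By \eqref{heat} and the Schwarz lemma, $\Phi(0,\sigma)\neq0$ on a disc $|\sigma|<\delta$ which does not depend on $\kappa$. By \eqref{vanish}, the polynomials $\tilde P(x+w_\kappa+\sigma y_\kappa,1+\sigma_0+\sigma)$ have no zeros in that disc. Along our sequence they converge to $\pi_{x,y}(\sigma_0+\sigma)$. By Hurwitz's theorem, $\pi_{x,y}\equiv0$ or $\pi_{x,y}(\sigma_0)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
If a real polynomial $p$ has no zeros with $\re\sigma<0$, and $p(0)\neq0$, then factoring it shows
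\begin{equation}\label{logder}
p'(0)/p(0)\leq0 .
\end{equation}
For $p=\pi_{x,y}$ this reads
\begin{equation}\label{level0}
(x-y)\cdot\frac{\nabla P(x)}{P(x)}\geq m\quad\text{if $P(x)\neq0$ and $y$ is a farthest point for $x$.}
\end{equation}
Since $c$ is a convex combination of its farthest points, \eqref{level0} forces $P(c)=0$.

Suppose $\nabla P(c)\neq0$. Let $V$ be a small neighborhood of $c$ in the real zero set of $P$. It is a smooth hypersurface with unit normal $\nu=\nabla P/|\nabla P|$. Let $\phi=\rho^2/2$ on $V$. In a chart, $\phi$ is a supremum of functions bounded in $C^2$, so it is semiconvex. Its tangential gradient, $W$, exists a.e.\ and is differentiable a.e., by Alexandrov's theorem \cite[Theorem 14.25]{V}. We will prove
\begin{equation}\label{level1}
W\cdot\nabla\log|\nabla P|=\frac{D^2P[W,\nu]}{|\nabla P|}\geq m-1\quad\text{a.e. on }V .
\end{equation}
If $m\geq2$, this says that the Lipschitz function $\phi$ has derivative at least $1$, a.e., along a smooth vector field on $V$. That field cannot vanish at $c$, and $\phi$ is strictly increasing along its integral curves. This is impossible, since $\phi$ has a minimum at $c$. So \eqref{level1} proves the theorem.

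Let $x\in V$ be a point where $W$ exists. Each farthest point $y$ satisfies $x-y=W\pm\ell\nu$, where $\ell=(\rho^2-|W|^2)^{1/2}$. There are two cases.

\smallskip\noindent\emph{Case 1: $\ell>0$.} Apply \eqref{level0} at the points $x\pm\eps\nu$, where $\pm P>0$, and let $\eps\to0$. This shows that both signs occur among the farthest points for $x$. For either one, with $v=y-x$,
\[\pi_{x,y}(\sigma)=\sigma(1+\sigma)^{m-1}\,v\cdot\nabla P+\tfrac12\sigma^2D^2P[v,v]+O(\sigma^3).\]
Applying \eqref{logder} to $\pi_{x,y}(\sigma)/\sigma$ gives
\[m-1\mp\frac{D^2P[W\pm\ell\nu,W\pm\ell\nu]}{2\ell|\nabla P|}\leq0 .\]
The average of these two inequalities is \eqref{level1}.

\smallskip\noindent\emph{Case 2: $\ell=0$.} Let $V_0$ be the set of such $x$. Each has a unique farthest point, $y=y(x)=x-W$. By Lemma \ref{lem:roots}, the polynomials $\pi$ belonging to $x\pm\eps\nu$ have opposite signs on the negative real axis. Both tend to $\pi_{x,y}$ as $\eps\to0$. Therefore
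\begin{equation}\label{ruled}
\tilde P\big(x+\sigma y(x),1+\sigma\big)=0\quad\text{for all }x\in V_0,\ \sigma\in\cc .
\end{equation}

Let $N(\sigma)=\nabla_\zeta\tilde P(x+\sigma y,1+\sigma)$. We first show that $N(\sigma)\neq0$ when $\re\sigma<0$. Let $x_0=x+\eta(x-y)$, with $\eta>0$ small. For $z\in\Kc$ we have
\[|z-x_0|^2\leq|y-x_0|^2-\eta|z-y|^2 .\]
So a farthest point $y_\eps$ for $x_\eps=x_0+\eps\nu$ satisfies $|y_\eps-y|\leq2\eps/\eta$. Along a sequence $\eps\to0$, $(y_\eps-y)/\eps$ has a limit $e_0$. By \eqref{ruled} and homogeneity,
\[\eps^{-1}\pi_{x_\eps,y_\eps}(\sigma)\to(1+\eta)^{m-1}N\Big(\frac{\sigma-\eta}{1+\eta}\Big)\cdot(\nu+\sigma e_0).\]
For small $\eta$ the limit is nonzero at $\sigma=0$. By Lemma \ref{lem:roots} and Hurwitz's theorem, it has no zeros with $\re\sigma<0$. Letting $\eta\to0$ proves the assertion about $N$.

Almost every $x\in V_0$ is a density point of $V_0$ at which $y(\cdot)$ has a differential $Dy:T_xV\to\rr^d$. Farthest points satisfy $(y(x')-y(x))\cdot(x'-x)\leq0$. This inequality and \eqref{ruled} give, for all complex tangent vectors $e$,
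\[\re(\bar e\cdot Dy\,e)\leq0,\qquad N(\sigma)\cdot(e+\sigma Dy\,e)=0 .\]
Suppose $N(\sigma)\cdot\nu=0$ and $\re\sigma<0$. Then we can take $e=\overline{N(\sigma)}\neq0$, and we obtain $\bar e\cdot Dy\,e=-|e|^2/\sigma$. This has positive real part, a contradiction. So \eqref{logder} applies to
\[N(\sigma)\cdot\nu=(1+\sigma)^{m-1}\,\nu\cdot\nabla P\Big(x-\frac{\sigma}{1+\sigma}W\Big),\]
and the result is \eqref{level1}.
\end{proof}

\subsection{Centrally symmetric hypersurfaces}

The next theorem shows that, once the second highest part of a nodal polynomial vanishes, all lower parts vanish too. The proof applies a dilation multiplier, in the manner of Rellich and Morawetz, to a solution of the Schr\"odinger equation divided by $P$.

\begin{theorem}\label{thm:cone}
Let $g\neq0$ have exponential decay, and let $P$ be nodal for $g$, of degree $m$. If $P_{m-1}=0$, then $P=P_m$.
\end{theorem}

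\begin{proof}
We may assume $m\geq2$. Let $e^{\eps|x|}g\in L^1$. The function $g_1=e^{\Delta}g$ is Schwartz, and we set
\[u(x,t)=e^{it\Delta}g_1(x)=\big(4\pi(1+it)\big)^{-d/2}\int e^{-\frac{(x-y)\cdot(x-y)}{4(1+it)}}g(y)\dd y .\]
This is holomorphic for $x\in\cc^d$ and $t$ near $\rr$, and it vanishes for $x\in Z(g)$. By Lemma \ref{lem:alg}, $u=Pv$ with $v$ holomorphic.

\smallskip\noindent\emph{Step 1: decay of $v$.} Fix a real unit vector $\theta$ with $P_m(\theta)\neq0$. Malgrange's inequality \cite[Lemma 7.3.3]{H} states that, for entire $G$ and $r>0$,
\begin{equation}\label{division}
|P_m(\theta)|\,r^m|G(x)|\leq\max_{|\zeta|=r}|(PG)(x+\zeta\theta)| .
\end{equation}
Let $T=\sqrt{1+t^2}$, so that $(1+it)^{-1}=(1-it)/T^2$. For $|\im x|\leq\eps T$ we have
\[\big|e^{-itx\cdot x/(4T^2)}u(x,t)\big|\leq CT^{-d/2}\int e^{-|\re x-y|^2/(4T^2)+\eps|y|/2}|g(y)|\dd y\leq C'T^{-d/2}e^{-\eps|\re x|/(2T)} .\]
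Taking $r=\eps T$ in \eqref{division} gives $|v(x,t)|\leq CT^{-d/2-m}e^{-\eps|x|/(2T)}$ for real $x$. Hence, for every polynomial $B$ of degree at most $m-2$,
\begin{equation}\label{decay}
\|Bv(\cdot,t)\|_{L^2}\leq C_B(1+t^2)^{-1}.
\end{equation}

\smallskip\noindent\emph{Step 2: orthogonality.} We claim that, for such $B$ and all $g_2\in L^2$,
\begin{equation}\label{orth}
\iint_{\rr^{d+1}}Bv\ \overline{e^{it\Delta}g_2}\dd x\dd t=0 .
\end{equation}
Let $\chi$ be a function of $t$ with $\hat\chi\in C_c^\infty((-\infty,r^2))$. The function $\int\chi u\dd t$ has Fourier transform $\hat\chi(|\xi|^2)\hat g_1(\xi)$. So it is entire and bounded by $Ce^{r|\im x|}$. On $\rr^d$ it equals $P\int\chi v\dd t$. By Lemma \ref{lem:alg} and \eqref{division}, $\int\chi v\dd t$ is also entire, with a bound of the same form. By the Paley--Wiener--Schwartz theorem, the Fourier transform of $\int\chi Bv\dd t$ vanishes for $|\xi|>r$.

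Let $J(\xi,t)$ be the Fourier transform of $Bv$ in $x$. By \eqref{decay} and Minkowski's inequality, $J(\xi,\cdot)\in L^1$ for a.e.\ $\xi$. Use the last paragraph for rational $r$ and a countable dense family of $\chi$. It shows that, for a.e.\ $\xi$, the continuous function $\lambda\mapsto\int e^{it\lambda}J(\xi,t)\dd t$ vanishes for $\lambda<|\xi|^2$. It therefore vanishes at $\lambda=|\xi|^2$, and Plancherel's theorem gives \eqref{orth}.

\smallskip\noindent\emph{Step 3: the multiplier.} Let $E=x\cdot\nabla$ and $\mathcal L=E+2t\partial_t$, so that $\mathcal Lu=e^{it\Delta}Eg_1$. Put
\[A=EP-mP=\sum_j(j-m)P_j .\]
Since $P_{m-1}=0$, $A$ has degree at most $m-2$. With $\omega=Av\bar u=AP|v|^2$, the product rule gives
\begin{equation}\label{identity}
A^2|v|^2=2\re\big(Av\,\overline{\mathcal Lu}\big)+(EA-mA)v\bar u-\mathcal L\omega .
\end{equation}
By \eqref{decay}, $\omega$ and all terms of \eqref{identity} other than $\mathcal L\omega$ are integrable on $\rr^{d+1}$. So $\mathcal L\omega$ is integrable too. Integrating by parts against a cutoff $\psi(x/r,t/r^2)$, and letting $r\to\infty$, gives $\iint\mathcal L\omega=-(d+2)\iint\omega$. By \eqref{orth}, each term on the right of \eqref{identity} now has integral zero. Thus $Av=0$. As $v$ is analytic and nonzero, $A=0$, which means $P=P_m$.
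\end{proof}

\subsection{The three-dimensional case}

When $d=2$, the hypothesis of Theorem \ref{thm:cone} can always be met by a translation.

\begin{theorem}\label{thm:plane}
If $g\neq0$ has exponential decay on $\rr^2$, then $Z(g)$ lies in the union of a harmonic cone and a finite set.
\end{theorem}

\begin{proof}
Let $P$ be the greatest common divisor of the $q_k$. Then $Z(g)$ is the union of the real zeros of $P$ and a finite set, so we may assume $m=\deg P\geq1$. By Lemma \ref{lem:alg}, $P_m$ vanishes simply on $m$ lines taken from an equiangular system. The reflections in these lines generate a finite group.

Let $p_j(\xi)=\frac1{j!}\int(y\cdot\xi)^jg(y)\dd y$, and let $N$ be the least index with $p_N\neq0$. Then, locally uniformly in $x$,
\[\int e^{-|x-\eta y|^2/2}g(y)\dd y=\eta^NU_N(x)+\eta^{N+1}U_{N+1}(x)+O(\eta^{N+2}),\qquad U_j=p_j(-\partial)e^{-|x|^2/2}.\]
The left side vanishes when $\eta\neq0$ and $\tilde P(x,\eta)=0$.

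Take one of the $m$ lines, with unit normal $\nu$, and a point $x\neq0$ on it. By homogeneity, $\beta=P_{m-1}(x)/\partial_\nu P_m(x)$ does not depend on $x$. By the implicit function theorem, $\tilde P(\cdot,\eta)$ has a zero at $x-\eta\beta\nu+O(\eta^2)$. So $U_N$ and $U_{N+1}-\beta\partial_\nu U_N$ vanish on the line.

If $p$ is homogeneous of degree $k$ and $p(-\partial)e^{-|x|^2/2}$ vanishes on a line through $0$, then $p$ is odd under reflection in that line. To see this, take the line $x_1=0$ and write $p=\sum c_j\xi_1^j\xi_2^{k-j}$. In terms of Hermite polynomials, $\sum c_j\mathrm{He}_j(0)\mathrm{He}_{k-j}(x_2)=0$, so $c_j=0$ for even $j$.

Thus $p_N$ and $p_{N+1}+\beta(\nu\cdot\xi)p_N$ are odd. Writing $\psi=p_{N+1}/p_N$, we see that $\psi+\beta\nu\cdot\xi$ is even. So each of the reflections, and hence each element of the group, changes $\psi$ by a linear function. Averaging over the group gives $e\in\rr^2$ such that $\psi+e\cdot\xi$ is invariant. It follows that $e\cdot\nu=\beta$ for each line.

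Therefore $P_{m-1}-e\cdot\nabla P_m$ vanishes on $m$ lines. Its degree is at most $m-1$, so it is zero. The polynomial $P(x-e)$ is nodal for $g(x-e)$, and has no terms of degree $m-1$. By Theorem \ref{thm:cone}, it equals $P_m$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}\label{finish}

If $Q\subset Z(g)$, then $R$ annihilates $g(\vx')\psi(x_n)$ for all $\psi\in C_c^\infty(\rr)$. Conversely, let $Rf=0$ with $f\neq0$. By Theorem \ref{thm:reduction} and Remark \ref{rem:decay}, there is a nonzero slice $g$ with $Q\subset Z(g)$. It has compact support or exponential decay, according to the class of $f$. This proves the first assertion. By Theorem \ref{thm:AQ}, $R$ is not injective for the exceptional sets in \eqref{g1}--\eqref{g3}. It remains to show that $Q$ is exceptional if such a $g$ exists.

In \eqref{g1}, each real zero of $P$ is a nonsingular zero of exactly one irreducible factor. Let $P^*$ be the product of the factors which vanish somewhere on $Q$. Each of these vanishes on a piece of hypersurface contained in $Z(g)$, so it divides every $q_k$. Thus $P^*$ is nodal, and has no singular real zero. By Theorem \ref{thm:singular}, it has degree one.

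In \eqref{g2}, we may assume $Q=-Q$. Let $P$ be the greatest common divisor of all the polynomials $q_k(x)$ and $q_k(-x)$. Their common real zeros are those of $P$, together with an algebraic set of dimension at most $d-2$. The latter is nowhere dense in $Q$. So $P$ vanishes on $Q$, and is nodal. Since $P(-x)=\pm P(x)$, we have $P_{m-1}=0$. By Theorem \ref{thm:cone} and Lemma \ref{lem:alg}, $Q$ lies in a harmonic cone.

Statement \eqref{g3} follows from Theorem \ref{thm:plane}.\qed

\section{Example applications}\label{examples}

We now check the hypotheses for the curves of \cite{WHQ}, and give some curves and center sets which are not covered there.

\subsection{Symmetric and asymmetric curves}
The curves of \cite[Theorem 4.3]{WHQ} have branches $\pm\sqrt{s-t}\,\tau_j(s,t)$, with $\tau_j$ smooth and $\tau_j(s,s)\neq0$. They satisfy (A) with $\alpha=1/2$, $\eps=1$ and $K$ smooth.

More generally, let $a>0$ and $\mu_j=\omega_j(s,\sqrt{s-t})$, where $\omega_j(s,u)$ is smooth and $\partial_u\omega_j(s,0)\neq0$. Then $\sqrt{s-t}\,w_j$ is a smooth positive function of $(s,\sqrt{s-t})$. So (A) holds with $\alpha=\eps=1/2$. No relation between the branches is needed; compare \cite[Remark 4.5]{WHQ}.

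\subsection{Elliptic and circular arcs}
For the spheroids of URT, with minor radius $s$ and linear eccentricity $\lambda\geq0$, we have $\alpha=1/2$ and
\[K^2=\frac{2}{1+t/s}\cdot\frac{s^2+\lambda^2(t/s)^2}{s^2+\lambda^2}.\]
For the circular arcs of CST, with tips at heights $\pm\lambda$, $\lambda>0$, we have $\alpha=1/2$ and $K^2=(s^2+\lambda^2)/(st+\lambda^2)$. In both cases $K$ and $s\partial_sK$ are bounded for bounded $s$. So (A) holds with $a=0$ and $b=\infty$, and both main theorems apply.

Spheroids and lemons (the circular arcs with $s<\lambda$) also satisfy (B), by the calculations in \cite[section 5]{WHQ}. So Theorem \ref{thm:support} holds with data for $b-\delta<s<b$ only, for any $\delta>0$. In CST this corresponds to a narrow band of scattered energies.

\subsection{Straight lines}
Let $C\subset(0,\infty)$ be any open interval and $\Omega_h=C\times(0,\infty)$. The cones $h=x^2/s^2$ and the paraboloids $h=sx$ satisfy (B) with $b=\infty$, since $h_x/h_s=\mp s/x$.

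\subsection{Center sets}
Theorem \ref{thm:support} applies when $Q$ bounds a polygonal or nonconvex region which contains the horizontal projection of the object. It also applies to a small patch of $\partial\Sigma$, with $\Sigma$ any open convex set containing that projection.

Theorem \ref{thm:global}\eqref{g1} applies to any open piece of the graph of a nonlinear polynomial, and to any open piece of a level set $\{H=1\}$ of a homogeneous harmonic polynomial. These level sets, and the graphs of harmonic polynomials, are zero sets of harmonic polynomials, so Lemma \ref{lem:alg} alone does not decide them.

\section{Conclusion}\label{conclusion}

We have shown that the injectivity theorems of \cite{WHQ} hold without analyticity or convexity of $Q$, and without symmetry of the curves. With no restriction on the support, injectivity of $R$ is equivalent to injectivity of spherical means on $Q$. We have decided this for pieces of nonsingular algebraic hypersurfaces, for centrally symmetric hypersurfaces, and for all $Q$ when $n=3$.

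For $n\geq4$, the Agranovsky--Quinto conjecture remains open. By Theorems \ref{thm:singular} and \ref{thm:cone}, a counterexample would have a nodal polynomial of degree $m\geq3$, singular at the center $c$, whose part of degree $m-1$ cannot be removed by a translation. Either of two further steps would prove the conjecture: raising the order of vanishing in Theorem \ref{thm:singular} from $2$ to $m$, or extending the translation argument of Theorem \ref{thm:plane} to $d\geq3$.

\end{document}
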